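# Optimal frequency dependence in the homogenisation of fractional viscoelastic composites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cherednichenko and Waurick proved that the resolvent of one-dimensional periodic fractional elasticity homogenises with error $O(\varepsilon|z|^2)$, where $z$ is the Laplace variable. We determine the optimal power of $|z|$. For damping of order $\alpha$ and any nonzero viscosity, it is $\max\{1,3\alpha/2\}$ for measurable coefficients and $3\alpha/2$ for coefficients of bounded variation. We also obtain two-sided bounds on every block of the error. For the scalar equation we prove optimal estimates in every dimension, with no regularity assumption on the viscous region.

## 1. Introduction

### Setting

Let $Y=\mathbb R^d/\mathbb Z^d$, and write $\langle\cdot\rangle$ for the mean over $Y$. Let $C,D$ be bounded, measurable, real symmetric $d\times d$ matrix fields on $Y$ with
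$$C\ge0,\qquad D\ge0,\qquad C+D\ge c_0>0 .$$
For $0<\alpha\le1$ consider
$$\partial_t^2u_\varepsilon-\operatorname{div}\big(C(x/\varepsilon)+\partial_t^\alpha D(x/\varepsilon)\big)\nabla u_\varepsilon=f\quad\text{on }\mathbb R\times\mathbb R^d. \tag{1}$$
Fix $\nu>0$ and put
$$z=\nu+i\xi,\qquad \omega=|z|,\qquad \Lambda=\omega^\alpha,\qquad a=C+z^\alpha D .$$
Constants in $\lesssim$ and $\asymp$ may depend on $d,\alpha,\nu,C,D$, but never on $\varepsilon$, $\xi$ or the quasimomentum. Unmarked norms are $L^2$ norms or $L^2$ operator norms. The dot product is bilinear.

For $d=1$ let $q=z/a$ and $q_0=\langle q\rangle=z/a_0$, where $a_0=\langle a^{-1}\rangle^{-1}$. The velocity–stress resolvent is
$$R_\varepsilon=\begin{pmatrix}z&-\partial_x\\-\partial_x&q(x/\varepsilon)\end{pmatrix}^{-1}\quad\text{on }L^2(\mathbb R)^2,$$
and $R_0$ is the same operator with $q_0$ in place of $q$. Set
$$K(z)=\sup_{\varepsilon>0}\varepsilon^{-1}\|R_\varepsilon-R_0\|.$$
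By the Gelfand transform, this is also the best constant in the corresponding estimate uniform over fibres.

### Previous results

The main theorem of Cherednichenko and Waurick [5, Theorem 3.2] gives $K(z)\lesssim|z|^2$. They deduce an $O(\varepsilon)$ estimate for the displacement when $f$ has one time derivative [5, Theorem 7.1].

Cooper and Waurick [9] developed an abstract version covering higher dimensions, and Franz and Waurick [11] applied it to equations of mixed type. The constant in both papers is still quadratic in the norm of the coefficient matrix, and hence in $|z|$.

More is known when $D\equiv0$. Following Birman–Suslina [1] and Meshkova [12], Dorodnyi and Suslina [10] proved $O(\varepsilon)$ estimates for the acoustic wave equation with a sharp loss of $3/2$ spatial derivatives. Their method uses a fixed selfadjoint, uniformly elliptic operator.

If $D$ vanishes on only part of the cell, then $a$ is complex and its contrast $|z|^\alpha$ is unbounded. Estimates uniform in the contrast exist for isolated stiff inclusions [8], but general geometries can produce nonlocal effects [2]. I know of no earlier improvement of the quadratic bound for such media.

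### New results

Call a one-dimensional medium *mixed* if $\{D=0\}$ and $\{D>0\}$ both have positive measure and $\int_{\{D>0\}}D^{-1}<\infty$. A finite stack of elastic and viscoelastic layers is an example.

**Theorem A (optimal exponents).** *Let $d=1$. The following bounds hold.*

| | Hypothesis | Bound |
|---|---|---|
| (i) | none | $K\lesssim\omega^{3/2}$ |
| (ii) | $D\not\equiv0$ | $K\lesssim\omega^{\max\{1,\,3\alpha/2\}}$ |
| (iii) | $D\not\equiv0$ and $C,D\in BV(Y)$ | $K\lesssim\omega^{3\alpha/2}$ |
| (iv) | $\operatorname{ess\,inf}D>0$ | $K\lesssim\omega^{\alpha/2}$ |

*For each $\alpha$, none of these exponents can be lowered. More precisely, for large $\omega$:*

- *$K\gtrsim\omega^{3/2}$ if $D\equiv0$ and $C$ is nonconstant;*
- *$K\gtrsim\omega^{3\alpha/2}$ for every mixed medium;*
- *$K\gtrsim\omega^{\alpha/2}$ if $D$ is nonconstant and $\operatorname{ess\,inf}D>0$.*

*There is also a mixed medium with $K\gtrsim\omega/\log^3\omega$ along a sequence $\omega\to\infty$.*

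For long waves we can identify the size of each block. Let $E_{ij}$ be the norm of the $(i,j)$ block of $R_\varepsilon-R_0$. Let $\chi$ be the mean-zero periodic function with $\chi'=q/q_0-1$, and put
$$k=|zq_0|^{1/2},\qquad \eta=\frac{\operatorname{Re}q_0}{|q_0|},\qquad h=\varepsilon k,\qquad \mu=\min\{1,h^2/\eta\}.$$
Here $k$ is the effective wave number and $\eta$ is the effective loss factor.

**Theorem B (two-sided bounds).** *Let $d=1$. There is an absolute constant $c>0$ such that, for $h\le c$,*
$$E_{11}\lesssim\frac{h+\mu}{\omega\eta},\qquad E_{12}=E_{21}\lesssim\frac{h+\mu}{k\eta},\qquad E_{22}\lesssim\frac{\omega\mu}{k^2\eta},$$
*with absolute constants. If $|\langle\chi^2\rangle|\ge\delta>0$, all three reverse inequalities hold for $h\le c(\delta)$, with constants depending only on $\delta$.*

Now let $d$ be arbitrary. For $\tau\in\mathbb R^d$, let $\chi_\tau\in H^1(Y)$ be the mean-zero solution of $\operatorname{div}a(\tau+\nabla\chi_\tau)=0$. Define the matrix field $\mathsf J$ by $\mathsf J\tau=a(\tau+\nabla\chi_\tau)$, and let $a_0=\langle\mathsf J\rangle$. Put
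$$G_\varepsilon=(z^2-\operatorname{div}a(x/\varepsilon)\nabla)^{-1},\qquad G_0=(z^2-\operatorname{div}a_0\nabla)^{-1}.$$
With $\Pi_\varepsilon$ the Fourier cut-off to $[-\pi/\varepsilon,\pi/\varepsilon)^d$, the velocity and stress errors are
$$\mathcal V=\|z(G_\varepsilon-G_0)\|,\qquad \mathcal S=\|a(x/\varepsilon)\nabla G_\varepsilon-\mathsf J(x/\varepsilon)\Pi_\varepsilon\nabla G_0\|.$$
The following condition says that every macroscopic strain is damped.

**(N)** If $\tau\in\mathbb R^d$ and $w\in H^1(Y)$ satisfy $\operatorname{div}C(\tau+\nabla w)=0$ and $D(\tau+\nabla w)=0$, then $\tau=0$.

For $d=1$, (N) is equivalent to $D\not\equiv0$, because $(C+D)(\tau+w')$ is then a constant, which is nonzero when $\tau\neq0$. In any dimension it holds, for instance, if $C=I$ and $D\not\equiv0$ is scalar.

**Theorem C (all dimensions).** *Let $Q=\omega$ in general, and $Q=\Lambda$ if (N) holds. There is $c>0$ such that, for $\varepsilon\omega\le c$,*
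$$\mathcal V\lesssim\min\{Q/\omega,\ \varepsilon Q+\varepsilon^2\omega Q^2\}\lesssim\varepsilon Q^{3/2},\qquad \mathcal S\lesssim\varepsilon Q^{3/2}. \tag{2}$$
*For all $\varepsilon>0$,*
$$\mathcal V+\mathcal S\lesssim\min\{1,\varepsilon\omega^p\},\qquad p=\begin{cases}3/2&\text{in general},\\ \max\{1,3\alpha/2\}&\text{under (N)}.\end{cases} \tag{3}$$
*Both values of $p$ are optimal in every dimension.*

Let $H^s_\nu$ be the space with squared norm $\int_{\mathbb R}|z|^{2s}\|\hat f(z)\|^2d\xi$, where $\hat f$ is the Fourier–Laplace transform in time. Let $L^2_\nu=H^0_\nu$. The solution of (1) and its homogenised version are given by $\hat u_\varepsilon=G_\varepsilon\hat f$ and $\hat u_0=G_0\hat f$.

**Corollary D.** *We have $\|u_\varepsilon-u_0\|_{L^2_\nu}\lesssim\varepsilon\|f\|_{H_\nu^{p-1}}$. Under (N), for $\varepsilon\le1$,*
$$\|u_\varepsilon-u_0\|_{L^2_\nu}\lesssim\varepsilon^\beta\|f\|_{L^2_\nu},\qquad\beta=\min\Big\{1,\frac{4-2\alpha}{2+\alpha}\Big\}.$$
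*For every mixed medium, the operator norm of $f\mapsto u_\varepsilon-u_0$ on $L^2_\nu$ has exact order $\varepsilon^\beta$ as $\varepsilon\to0$. For these media it is therefore $O(\varepsilon)$ if and only if $\alpha\le2/3$.*

For $D\equiv0$, the exponent $3/2$ is the resolvent counterpart of [10], and I do not claim that special case as new. The upper bound in A(iv) is of the familiar sectorial type. The main contribution concerns media that are only partly viscous. Theorem C covers the scalar equation (1); vector elasticity is not treated.

## 2. Preliminaries

By complex conjugation we may assume $\phi:=\arg z\in[0,\pi/2)$. Note that $1\lesssim\Lambda\lesssim\omega$.

For $X\in\mathbb C^d$ put $|X|_*^2=(C+\Lambda D)X\cdot\bar X$, and let $\|\cdot\|_*$ be the corresponding $L^2(Y)$ norm. Then $|X|\lesssim|X|_*\lesssim\Lambda^{1/2}|X|$, and
$$|aX\cdot X'|\le|X|_*|X'|_*,\qquad \operatorname{Re}\big(e^{-i\alpha\phi/2}aX\cdot\bar X\big)\ge2^{-1/2}|X|_*^2,\qquad |aX|\lesssim\Lambda^{1/2}|X|_*. \tag{4}$$
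The dissipation of a vector field $X$ is
$$\mathcal D[X]=\operatorname{Re}\langle e^{-i\phi}aX\cdot\bar X\rangle=\frac\nu\omega\langle CX\cdot\bar X\rangle+\Lambda\cos((1-\alpha)\phi)\langle DX\cdot\bar X\rangle .$$
Since $\cos((1-\alpha)\phi)\ge\sin(\alpha\pi/2)$,
$$\Lambda^2\|DX\|^2\lesssim\Lambda\,\mathcal D[X],\qquad \|X\|^2+\|aX\|^2\lesssim\omega\,\mathcal D[X]. \tag{5}$$
In particular, the second-order operators used below are invertible by the Lax–Milgram lemma, after multiplication by $e^{-i\phi}$.

For $\tau\in[-\pi,\pi)^d$ write $\nabla_\tau=\nabla+i\tau$. Let $W$ be the mean-zero subspace of $H^1(Y)$. Fourier series give
$$\|\nabla_\tau u\|\ge|\tau|\|u\|,\qquad \|\nabla_\tau u\|\gtrsim\|u-\langle u\rangle\|_{H^1}.$$

As in [5], we use a Schur complement with respect to constants. Let $B:H^1(Y)\to H^{-1}(Y)$ be invertible, with bilinear form $\mathfrak b(u,w)=\langle(Bu)w\rangle$. Suppose that $|\mathfrak b(w,\bar w)|\gtrsim\|w\|_{H^1}^2$ on $W$. Define $Tf\in W$ and $\Phi_\pm\in1+W$ by
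$$\mathfrak b(Tf,w)=\langle fw\rangle,\qquad \mathfrak b(\Phi_+,w)=0=\mathfrak b(w,\Phi_-)\qquad(w\in W).$$
Then $B\Phi_+$ is the nonzero constant $s=\mathfrak b(\Phi_+,\Phi_-)$. Testing against $W$ and against $\Phi_-$ gives
$$B^{-1}f=Tf+s^{-1}\langle f\Phi_-\rangle\Phi_+. \tag{6}$$

## 3. The upper bounds in Theorem C

Put
$$\zeta=\varepsilon z,\qquad \rho^2=|\zeta|^2+|\tau|^2,\qquad B=\zeta^2-\nabla_\tau\cdot a\nabla_\tau ,$$
and define $B_0$ in the same way with $a_0$. In this section write
$$\chi=\chi_\tau,\quad \gamma=\tau+\nabla\chi,\quad j=a\gamma,\quad s_0=\zeta^2+a_0\tau\cdot\tau,\quad P=|\tau|\,\|j\|.$$
Scaling and the Gelfand transform give
$$\mathcal V=\varepsilon^2\omega\operatorname*{ess\,sup}_\tau\|B^{-1}-B_0^{-1}\|,\qquad \mathcal S=\varepsilon\operatorname*{ess\,sup}_\tau\big\|a\nabla_\tau B^{-1}-is_0^{-1}j\langle\cdot\rangle\big\|, \tag{7}$$
where $\tau$ ranges over $[-\pi,\pi)^d$.

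The cell equation gives $a_0\tau\cdot\tau=\langle j\cdot\tau\rangle=\langle j\cdot\gamma\rangle=\langle j\cdot\bar\gamma\rangle$. Hence, by (4),
$$|\tau|^2+\|\chi\|_{H^1}^2\lesssim\|\gamma\|_*^2\lesssim|a_0\tau\cdot\tau|\le P,\qquad |\tau|\lesssim\|j\|\lesssim\Lambda|\tau|. \tag{8}$$

### Bounds from dissipation

**Lemma 1.** *The estimates*
$$\rho^2+\|j\|^2\lesssim Q|s_0|, \tag{9}$$
$$\|B^{-1}\|\lesssim Q\rho^{-2},\qquad\|a\nabla_\tau B^{-1}\|\lesssim Q\rho^{-1} \tag{10}$$
*hold with $Q=\omega$ for all $\varepsilon$. Under (N) they hold with $Q=\Lambda$ when $|\zeta|$ is below a small constant. Estimate (9) holds for all $\tau\in\mathbb R^d$.*

*Proof.* We have $|s_0|\ge\operatorname{Re}(e^{-i\phi}s_0)\ge\mathcal D[\gamma]$, and (8) gives $\rho^2\lesssim|s_0|+\|j\|^2$. So (9) follows once we know that
$$\|j\|^2\lesssim Q\,\mathcal D[\gamma].$$
If $Bu=f$, testing with $\bar u$ gives
$$\frac\nu\omega|\zeta|^2\|u\|^2+\mathcal D[\nabla_\tau u]\le\|f\|\|u\|. \tag{11}$$
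For $Q=\omega$, both claims now follow from (5).

Assume (N). Let $\chi_1$ be the corrector, for the same $\tau$, of the fixed elliptic matrix $C_1=C+D$. Put $\gamma_1=\tau+\nabla\chi_1$. By (N), the linear map $\tau\mapsto D\gamma_1$ is injective, so
$$\|\gamma_1\|\lesssim|\tau|\lesssim\|D\gamma_1\|.$$
The field $\gamma-\gamma_1$ is a periodic gradient, and
$$\operatorname{div}C_1(\gamma-\gamma_1)=(1-z^\alpha)\operatorname{div}D\gamma .$$
Thus $\|\gamma-\gamma_1\|\lesssim\Lambda\|D\gamma\|$. It follows in turn that $|\tau|$, $\|\gamma\|$ and $\|j\|$ are $\lesssim\Lambda\|D\gamma\|$. By (5), this proves (9).

For (10), write
$$u=m(1+i\chi_1)+w,\quad m=\langle u\rangle,\quad \sigma=a\nabla_\tau u,\quad Z=\|f\|+\Lambda\|D\nabla_\tau u\|.$$
Then $w\in W$ and
$$\nabla_\tau u=m(i\gamma_1-\tau\chi_1)+\nabla_\tau w. \tag{12}$$
Test the equation with $\bar w$, writing $a=C_1+(z^\alpha-1)D$ and using $\operatorname{div}C_1\gamma_1=0$. For small $|\zeta|$ this gives $\|\nabla_\tau w\|\lesssim\rho^2|m|+Z$.

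Applying $D$ to (12) bounds $|\tau||m|$ by the same quantity. Therefore
$$|\tau||m|+\|\nabla_\tau u\|+\|\sigma\|\lesssim\rho^2|m|+Z .$$
The mean of the equation is $\zeta^2m=\langle f\rangle+i\tau\cdot\langle\sigma\rangle$, so
$$\rho^2|m|\lesssim\|f\|+|\tau|(\rho^2|m|+Z).$$
If $|\tau|\le c_1$ with $c_1$ small, we can absorb the term containing $m$. We obtain
$$\|\nabla_\tau u\|+\|\sigma\|\lesssim Z,\qquad \rho^2\|u\|\lesssim\|f\|+\rho Z .$$
By (5) and (11), $Z\lesssim\|f\|+(\Lambda\|f\|\|u\|)^{1/2}$. Young's inequality gives $\rho^2\|u\|\lesssim\Lambda\|f\|$, and then $Z\lesssim\Lambda\|f\|/\rho$. This is (10).

If $|\tau|>c_1$ and $|\zeta|$ is small compared with $c_1$, then (4) gives $\|\nabla_\tau u\|_*\lesssim\|f\|$. Since $\rho\asymp1$ in this case, (10) follows again. ∎

### A weighted corrector estimate

The next estimate loses no power of the contrast. Its test function comes from the theory of $L^p$-dissipativity for complex coefficients [6]. The sector in (4) is narrow enough for the exponent $4$.

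**Lemma 2.** *We have $\chi^2\in H^1(Y)$ and $\|\chi\gamma\|_*+\|\chi^2\|\lesssim P$.*

*Proof.* Let $t=\min\{|\chi|,n\}$. Then $t^2\bar\chi\in H^1(Y)$, with
$$\nabla(t^2\bar\chi)=\begin{cases}2t^2(\bar\gamma-\tau)+\bar\chi^2(\gamma-\tau),&|\chi|<n,\\ t^2(\bar\gamma-\tau),&|\chi|\ge n.\end{cases}$$
Multiply $\langle j\cdot\nabla(t^2\bar\chi)\rangle=0$ by $e^{-i\alpha\phi/2}$ and take real parts. By (4),
$$(\sqrt2-1)\|t\gamma\|_*^2\le3P\|t^2\|.$$
Poincaré's inequality and (8) give
$$\|t^2\|\lesssim\|\chi\|^2+\|t\nabla\chi\|\lesssim\|\chi\|^2+|\tau|\|\chi\|+\|t\gamma\|_*\lesssim P+\|t\gamma\|_*.$$
Hence $\|t\gamma\|_*+\|t^2\|\lesssim P$. Let $n\to\infty$. Finally, $\nabla\chi^2=2\chi(\gamma-\tau)\in L^2$. ∎

### Approximation of the fibres

Let $|\zeta|$ be small. We claim that
$$\|B^{-1}-s_0^{-1}\langle\cdot\rangle\|\lesssim Q/\rho+Q^2,\qquad \|a\nabla_\tau B^{-1}-is_0^{-1}j\langle\cdot\rangle\|\lesssim Q^{3/2}. \tag{13}$$
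For any fixed $c_2>0$, Lemma 1 gives (13) when $Q\rho^2\ge c_2$. So assume $Q\rho^2\le c_2\le1$. In particular, $P\lesssim\Lambda\rho^2\lesssim1$.

We apply (6) to
$$\mathfrak b(u,w)=\langle a\nabla_\tau u\cdot\nabla_{-\tau}w\rangle+\zeta^2\langle uw\rangle .$$
For $u,w\in W$, (4) gives
$$|\mathfrak b(w,\bar w)|\gtrsim\|\nabla_\tau w\|_*^2,\qquad|\mathfrak b(u,w)|\lesssim\|\nabla_\tau u\|_*\|\nabla_{-\tau}w\|_*.$$
Thus $\|T\|\lesssim1$ and $\|a\nabla_\tau T\|\lesssim\Lambda^{1/2}$.

We approximate $\Phi_\pm$ by the quadratic Taylor polynomials of $e^{\pm i\chi}$, adjusted to have mean one:
$$U_\pm=1\pm i\chi-\tfrac12\psi,\qquad\psi=\chi^2-\langle\chi^2\rangle .$$
(The function $\chi^2/2$ also appears in the formula for the Burnett coefficient in [7].) Direct calculation gives
$$\nabla_{\pm\tau}U_\pm=\pm i\gamma+r_\pm,\qquad r_\pm=-\chi\gamma\mp\tfrac i2\tau\psi .$$
By Lemma 2, (8) and $\Lambda^{1/2}|\tau|\lesssim1$,
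$$\|r_\pm\|_*\lesssim P\le\rho\|j\|,\qquad\|U_\pm-1\|\lesssim P^{1/2}\lesssim\|j\|.$$

For $w\in W$, the cell equation gives
$$\mathfrak b(U_+,w)=\langle(j\cdot\tau)w\rangle+\langle ar_+\cdot\nabla_{-\tau}w\rangle+\zeta^2\langle(U_+-1)w\rangle .$$
Since $a$ is symmetric, there is a corresponding formula for $\mathfrak b(w,U_-)$. Coercivity on $W$ yields
$$\|\nabla_{\pm\tau}(U_\pm-\Phi_\pm)\|_*\lesssim\rho\|j\|.$$
Consequently,
$$\|\Phi_\pm-1\|\lesssim\|j\|,\qquad\|a\nabla_\tau\Phi_+-ij\|\lesssim\Lambda^{1/2}\rho\|j\|\lesssim\|j\|. \tag{14}$$

Next, $s=\mathfrak b(U_+,U_-)-\mathfrak b(U_+-\Phi_+,U_--\Phi_-)$. In the first term, the two contributions involving $\langle\chi j\cdot\gamma\rangle$ cancel, leaving
$$\mathfrak b(U_+,U_-)=s_0-\langle(j\cdot\tau)\psi\rangle+\langle ar_+\cdot r_-\rangle+\zeta^2\langle(U_+-1)(U_--1)\rangle .$$
Therefore, using (9),
$$|s-s_0|\lesssim\rho^2\|j\|^2\lesssim Q\rho^2|s_0|.$$
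Choose $c_2$ so small that $|s|\ge|s_0|/2$. Then $|s^{-1}-s_0^{-1}|\lesssim Q\rho^2/|s_0|$.

By (6) and (14), the two norms in (13) are bounded, up to constants, by
$$1+\frac{Q\rho^2+\|j\|+\|j\|^2}{|s_0|}\qquad\text{and}\qquad\Lambda^{1/2}+\frac{Q\rho^2\|j\|+\Lambda^{1/2}\rho\|j\|+\|j\|^2}{|s_0|}.$$
By (9), each of $\rho^2$, $\rho\|j\|$ and $\|j\|^2$ is $\lesssim Q|s_0|$. The two bounds are thus $\lesssim Q^2+Q/\rho$ and $\lesssim Q^2\rho+\Lambda^{1/2}Q\lesssim Q^{3/2}$. This proves (13).

### Conclusion

The operator $B_0^{-1}$ multiplies $e^{2\pi in\cdot y}$ by $1/s_0(\tau+2\pi n)$. For small $|\zeta|$, (8) gives $\|B_0^{-1}-s_0^{-1}\langle\cdot\rangle\|\lesssim1$. Lemma 1 also gives
$$\|B^{-1}\|+\|B_0^{-1}\|\lesssim Q/|\zeta|^2.$$
Now (2) follows from (7), (13), $\rho\ge\varepsilon\omega$ and the inequality
$$\min\{Q/\omega,\varepsilon^2\omega Q^2\}\le\varepsilon Q^{3/2}.$$

Lemma 1 with $Q=\omega$ gives $\mathcal V+\mathcal S\lesssim1$ for all $\varepsilon$. When $\varepsilon\omega\ge c$, this is $\lesssim\varepsilon\omega$. Together with (2), this proves (3). ∎

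## 4. Proof of Theorem B

Let $H_\varepsilon=-\partial_x^2+zq(x/\varepsilon)$. Eliminating the velocity gives
$$R_\varepsilon=\begin{pmatrix}z^{-1}(1+\partial_xH_\varepsilon^{-1}\partial_x)&\partial_xH_\varepsilon^{-1}\\H_\varepsilon^{-1}\partial_x&zH_\varepsilon^{-1}\end{pmatrix},$$
and likewise for $R_0$. Transposition shows that $E_{12}=E_{21}$. Eliminating the stress instead shows that the $(1,1)$ block is $zG_\varepsilon$, so $E_{11}=\mathcal V$.

Put $b=q/q_0-1=\chi'$ and $\lambda=\varepsilon^2zq_0$, so that $|\lambda|=h^2$. With $\partial_\tau=\partial_y+i\tau$, let
$$\Delta=(-\partial_\tau^2+\lambda(1+b))^{-1}-(-\partial_\tau^2+\lambda)^{-1}\quad\text{on }Y.$$
The fibres depend continuously on $\tau$, so
$$E_{11}=\omega^{-1}\sup_\tau\|\partial_\tau\Delta\partial_\tau\|,\quad E_{12}=\varepsilon\sup_\tau\|\partial_\tau\Delta\|,\quad E_{22}=\varepsilon^2\omega\sup_\tau\|\Delta\|. \tag{15}$$

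Since $0\le\arg q\le\phi<\pi/2$, we have $\langle|q|\rangle\le\sqrt2|q_0|$. Hence $\|b\|_{L^1}\le3$. By the embedding $H^1(Y)\subset L^\infty(Y)$, multiplication by $b$ maps $H^1$ to $H^{-1}$ with an absolute bound.

For small $h$ we can therefore apply (6) to both operators in $\Delta$. We use $T,\Phi_\pm,s$ for the first and $T_0,s_0$ for the second, and write $\Phi_\pm=1+\varphi_\pm$. Then
$$s_0=\tau^2+\lambda,\qquad\varphi_+=-\lambda Tb,\qquad s=s_0-\lambda^2\langle bTb\rangle ,$$
$$\|\varphi_\pm\|_{H^1}+\|T-T_0\|_{H^{-1}\to H^1}\lesssim h^2,$$
and
$$\Delta f=(T-T_0)f+(s^{-1}-s_0^{-1})\langle f\rangle+s^{-1}\big(\langle f\rangle\varphi_++\langle f\varphi_-\rangle+\langle f\varphi_-\rangle\varphi_+\big). \tag{16}$$

**Upper bounds.** For small $h$ we have $|\Phi_+|\ge1/2$ everywhere. Testing its equation with $\bar\Phi_+$ gives
$$s=\|\partial_\tau\Phi_+\|^2+\varepsilon^2z\langle q|\Phi_+|^2\rangle .$$
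Thus $|s|\ge\operatorname{Re}(e^{-i\phi}s)\ge\eta h^2/4$. Also $|s|\ge\tau^2-2h^2$. The same bounds hold for $s_0$, for every $h$ and every real $\tau$. With $r^2=\tau^2+h^2$, it follows that
$$|s|,|s_0|\gtrsim\eta r^2,\qquad|s^{-1}-s_0^{-1}|\lesssim\min\Big\{\frac1{\eta r^2},\frac{h^4}{\eta^2r^4}\Big\}\le\frac\mu{\eta r^2}. \tag{17}$$

In (16), a derivative falling on a constant gives a factor $|\tau|$. A derivative falling on $\varphi_\pm$ gives a function of norm $O(h^2)$. Using $\mu\ge h^2$, we obtain
$$\|\Delta\|\lesssim h^2+\frac{\mu+h^2}{\eta r^2}\lesssim\frac\mu{\eta h^2},\qquad\|\partial_\tau\Delta\|\lesssim h^2+\frac{\mu|\tau|+h^2}{\eta r^2}\lesssim\frac{\mu+h}{\eta h},$$
$$\|\partial_\tau\Delta\partial_\tau\|\lesssim h^2+\frac{\mu\tau^2+h^2|\tau|+h^4}{\eta r^2}\lesssim\frac{\mu+h}\eta .$$
Substitution in (15) gives the upper bounds.

**Lower bounds.** Take $\tau=h$. As a map from $H^{-1}$ to $W$, we have $T=(-\partial_y^2|_W)^{-1}+O(h)$. Hence
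$$\langle bTb\rangle=\langle\chi^2\rangle+O(h).$$
For $h\le c(\delta)$ this gives
$$|s-s_0|\asymp h^4,\qquad\|\partial_\tau\varphi_+\|\gtrsim|\langle b\varphi_+\rangle|\gtrsim h^2.$$
Let $\phi_0=\arg q_0\le\phi$, so that $\eta=\cos\phi_0$. Then
$$|s_0|=2h^2\cos\frac{\phi+\phi_0}2\le2\eta h^2,\qquad|s|\lesssim h^2(\eta+h^2).$$

By (16), $\Delta1=(s^{-1}-s_0^{-1})+s^{-1}\varphi_+$. The two summands are orthogonal, and they remain so after applying $\partial_\tau$. Therefore
$$\|\Delta1\|\gtrsim\frac1{\eta(\eta+h^2)}\asymp\frac\mu{\eta h^2},\qquad\|\partial_\tau\Delta1\|\gtrsim\frac\mu{\eta h}+\frac1{\eta+h^2}\gtrsim\frac{\mu+h}{\eta h}.$$
For the last inequality, consider separately $h^2\le\eta$ and $h^2>\eta$; in the second case $\mu=1$. Finally, $\partial_\tau\Delta\partial_\tau1=ih\,\partial_\tau\Delta1$. By (15), all three lower bounds follow. ∎

## 5. The upper bounds in Theorem A

In one dimension $|a|\asymp C+\Lambda D$ and
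$$\operatorname{Re}q\asymp\frac{C+\omega\Lambda D}{|a|^2}. \tag{18}$$
In particular,
$$1\lesssim\operatorname{Re}q,\qquad \omega D\lesssim\Lambda\operatorname{Re}q,\qquad D|q|\lesssim\operatorname{Re}q. \tag{19}$$
Take $Q=\omega$ if $D\equiv0$, and $Q=\Lambda$ otherwise. Then $\operatorname{Re}q_0\gtrsim\omega/Q$, that is, $\eta\gtrsim|a_0|/Q$. Also $|a_0|\gtrsim1$ and $k=\omega|a_0|^{-1/2}\lesssim\omega$.

### Long waves: $h\le c$

Since $\mu\le h\eta^{-1/2}$, Theorem B gives
$$\|R_\varepsilon-R_0\|\lesssim\varepsilon|a_0|^{1/2}\eta^{-3/2}\lesssim\varepsilon Q^{3/2}/|a_0|.$$
This proves (i)–(iii) in this range. It also proves (iv), where $|a_0|\asymp\Lambda$.

### Short waves: $h>c$

In this range $\varepsilon\omega\gtrsim|a_0|^{1/2}\gtrsim1$. The symbol of $R_0$ is
$$(\theta^2+zq_0)^{-1}\begin{pmatrix}q_0&i\theta\\i\theta&z\end{pmatrix}.$$
As in (17), $|\theta^2+zq_0|\gtrsim\eta(\theta^2+k^2)$. Thus
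$$\|R_0\|\lesssim\frac\omega{k^2\eta}=\frac1{\operatorname{Re}q_0}\lesssim\frac Q\omega. \tag{20}$$

Let $U=(v,\sigma)=R_\varepsilon F$ with $F=(f,g)$, and evaluate all coefficients at $x/\varepsilon$. The equations $\sigma'=zv-f$ and $v'=q\sigma-g$ give
$$(\sigma\bar v)'=z|v|^2+\bar q|\sigma|^2-f\bar v-\sigma\bar g. \tag{21}$$
Integrating and taking real parts,
$$\int_{\mathbb R}\big(\nu|v|^2+\operatorname{Re}q\,|\sigma|^2\big)\le\|F\|\|U\|. \tag{22}$$
Hence $\|R_\varepsilon\|+\|R_0\|\lesssim1\lesssim\varepsilon\omega$. This completes (i) and (ii).

In case (iv), $|q|\asymp\operatorname{Re}q\asymp\omega/\Lambda$. The integral of (21), together with (22), gives
$$\omega\|v\|^2+(\omega/\Lambda)\|\sigma\|^2\lesssim\|F\|\|U\|.$$
Therefore $\|R_\varepsilon\|+\|R_0\|\lesssim\Lambda/\omega\lesssim\varepsilon\Lambda^{1/2}$. This completes (iv).

Case (iii) follows from (20) and the next lemma. Its proof adapts the sidewise energy method of one-dimensional control theory (see [4]) to a coefficient of unbounded contrast.

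**Lemma 3.** *If $C,D\in BV(Y)$, $D\not\equiv0$ and $\varepsilon\omega\gtrsim1$, then $\|R_\varepsilon\|\lesssim\varepsilon\Lambda$.*

*Proof.* Since $D$ has bounded variation, it is bounded below by a positive constant on some interval. Mollification preserves this on a fixed smaller interval. It also preserves the standing bounds and the bounds on total variation. For fixed $\varepsilon$ and $z$, the resolvents of the mollified problems converge strongly, by the resolvent identity. So we may assume that $C,D$ are smooth.

Tile $\mathbb R$ by period cells $I$, each containing an interval $J$ of length $\asymp\varepsilon$ on which $D\gtrsim1$. For one cell put
$$m=\sup_I|U|,\qquad A=\int_I\big(\nu|v|^2+\operatorname{Re}q\,|\sigma|^2\big),\qquad L=\int_I|F|.$$
Multiply (21) by $D$ and integrate by parts over $I$. By (19) and $\int_I|D'|\lesssim1$,
$$\omega\int_ID|v|^2\lesssim A+m^2+mL. \tag{23}$$

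Next choose a cut-off $0\le\vartheta\le1$ supported in $J$ and equal to one on its middle half $J'$, with $|\vartheta'|\lesssim1/\varepsilon\lesssim\omega$. Multiplying (21) by $\vartheta^2$ and integrating gives
$$\omega\int\vartheta^2|v|^2\lesssim A+mL+\omega\int_J\vartheta|v||\sigma|.$$
By (19), $\omega\int_J|\sigma|^2\lesssim\Lambda A$. Young's inequality then gives $\omega\int_{J'}|U|^2\lesssim\Lambda A+mL$. Since $\omega|J'|\gtrsim1$,
$$\inf_I|U|^2\lesssim\Lambda A+mL. \tag{24}$$

Let $w=(C+D)^{-1}$ and $\mathcal E=|v|^2+w|\sigma|^2\asymp|U|^2$. Then
$$\mathcal E'=w'|\sigma|^2+2\operatorname{Re}\big((q+w\bar z)\sigma\bar v\big)-2\operatorname{Re}(g\bar v+wf\bar\sigma).$$
Moreover $q+w\bar z=2\nu w+zw(1-z^\alpha)D/a$. By (18),
$$|q+w\bar z|\lesssim1+(\Lambda\operatorname{Re}q)^{1/2}(\omega D)^{1/2}.$$
We have $\int_I|w'|\lesssim1$ and $\int_I|U|^2\lesssim A$. Apply Gronwall's inequality from a minimum point of $|U|$ on $\bar I$. Using (23), (24) and Cauchy–Schwarz, we obtain
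$$m^2\lesssim\Lambda A+mL+(\Lambda A)^{1/2}(A+m^2+mL)^{1/2}.$$
Thus $m^2\lesssim\Lambda A+L^2$, and so
$$\int_I|U|^2\lesssim\varepsilon\Lambda A+\varepsilon^2\int_I|F|^2.$$
Summing over cells and using (22) gives $\|U\|^2\lesssim\varepsilon\Lambda\|F\|\|U\|+\varepsilon^2\|F\|^2$. The lemma follows. ∎

## 6. Optimality

### Lower bounds from dispersion

Suppose that $|\langle\chi^2\rangle|\ge\delta$. Choose $\varepsilon$ so that $h=c(\delta)\eta^{1/2}$. Then $\mu\asymp1$, and Theorem B gives
$$E_{22}/\varepsilon\asymp|a_0|^{1/2}\eta^{-3/2},\qquad E_{11}/\varepsilon\asymp|a_0|^{-1/2}\eta^{-3/2}. \tag{25}$$
In each case below, $\chi'$ converges in $L^1$ to a nonzero real function as $\omega\to\infty$. Hence $\langle\chi^2\rangle$ has a positive limit, and (25) applies for large $\omega$.

1. Suppose that $D\equiv0$ and $C$ is nonconstant. Then $\chi$ and $a_0$ are independent of $z$, and $\eta=\nu/\omega$. Hence $E_{11}/\varepsilon\asymp\omega^{3/2}$.

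2. Suppose that the medium is mixed. Then $1/a$ converges boundedly almost everywhere, to $1/C$ on $\{D=0\}$ and to $0$ elsewhere. Thus $|a_0|\asymp1$. By (18),
$$\omega/\Lambda\lesssim\operatorname{Re}q_0\lesssim1+\frac\omega\Lambda\int_{\{D>0\}}D^{-1}\lesssim\omega/\Lambda .$$
So $\eta\asymp1/\Lambda$ and $E_{11}/\varepsilon\asymp\omega^{3\alpha/2}$.

3. Suppose that $D$ is nonconstant and $\operatorname{ess\,inf}D>0$. Then $\chi'\to D^{-1}/\langle D^{-1}\rangle-1$, $|a_0|\asymp\Lambda$ and $\eta\asymp1$. Hence $E_{22}/\varepsilon\asymp\omega^{\alpha/2}$.

These are the three listed lower bounds in Theorem A.

### A lower bound from trapping

We now construct one rough medium that traps waves away from its viscous part. The idea of using a sequence of shrinking traps is due to Castro and Zuazua [3]. Here the traps are quarter-wave stacks.

Let $D=0$ on $[0,1/2)$ and $D=1$ on $[1/2,1)$. Choose disjoint intervals $J_n\subset(0,1/2)$, $n\ge2$, of lengths $\ell_n=1/(2n^2)$. Moving outwards in each direction from the midpoint of $J_n$, place $n$ copies of this pair of layers:

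- first $C=1$, with thickness $\ell_n/(6n)$;
- then $C=4$, with thickness $\ell_n/(3n)$.

Set $C=1$ elsewhere. This medium is mixed. If $\alpha=1$, case 2 already gives the required bound, so assume $\alpha<1$.

Take $\xi=2^n$ and $\varepsilon=6\pi n^32^{-n}$. In $\varepsilon J_n$ the two layers have thicknesses $\pi/(2\xi)$ and $\pi/\xi$.

Solve $(Cu')'+\xi^2u=0$ to the right of the midpoint, starting from $(u,Cu')=(1,0)$. In local coordinates, $u=\cos\xi x$ on the first layer and $u=-\frac12\sin(\xi x/2)$ on the second. Each pair therefore maps $(1,0)$ to $(-1/2,0)$.

After $n-1$ pairs, continue through the next layer by $(-1/2)^{n-1}\cos^2\xi x$, and then by zero. Extend evenly about the midpoint.

Both $u$ and $Cu'$ belong to $H^1(\mathbb R)$, and they are supported where $D=0$. Moreover,
$$\|u\|\gtrsim\xi^{-1/2},\qquad\|(Cu')'+\xi^2u\|\lesssim2^{-n}\xi^{3/2}=\xi^{1/2}.$$
Since $|z^2+\xi^2|\lesssim\xi$, we get $\|z^2u-(au')'\|\lesssim\xi\|u\|$. Hence $\|zG_\varepsilon\|\gtrsim1$.

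On the other hand, (20) gives $\|zG_0\|\lesssim\omega^{\alpha-1}\to0$. For large $n$, therefore,
$$K\ge E_{11}/\varepsilon\gtrsim2^n/n^3\asymp\omega/\log^3\omega .$$
Together with case 2, this proves that the exponent in (ii) is optimal. Theorem A is proved. ∎

### Higher dimensions

Given a one-dimensional medium, consider the laminate $C(y_1)I$, $D(y_1)I$. Its homogenised matrix is $\operatorname{diag}(\langle a^{-1}\rangle^{-1},\langle a\rangle,\dots,\langle a\rangle)$.

Take the Fourier transform in $x_2,\dots,x_d$. The resulting resolvents are norm-continuous in the transverse frequency, and at frequency zero they equal the one-dimensional resolvents. Hence $\mathcal V\ge E_{11}$.

For the laminate, the field $\gamma_1$ of Lemma 1 is
$$\gamma_1=\Big(\frac{\tau_1}{(C+D)\langle(C+D)^{-1}\rangle},\tau_2,\dots,\tau_d\Big).$$
It is nonzero almost everywhere when $\tau\neq0$, so (N) holds if $D\not\equiv0$. Case 1 shows that $p=3/2$ is optimal in general. Case 2 and the trapping example show that $p=\max\{1,3\alpha/2\}$ is optimal under (N). Theorem C is proved. ∎

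### Proof of Corollary D

By Plancherel's theorem and continuity in $z$, the norm of $f\mapsto u_\varepsilon-u_0$ from $H^s_\nu$ to $L^2_\nu$ is $\sup_\xi\omega^{-1-s}\mathcal V$. Estimate (3) gives the first claim. It also gives the second when $\alpha\le2/3$.

Let $\alpha>2/3$. If $\varepsilon\omega\ge c$, then $\mathcal V/\omega\lesssim\varepsilon$. Otherwise (2) gives
$$\mathcal V/\omega\lesssim\min\{\omega^{\alpha-2},\varepsilon\omega^{3\alpha/2-1}\}\le\varepsilon^{(4-2\alpha)/(2+\alpha)}.$$

For a mixed medium and large $\omega$, we have $k\asymp\omega$ and $\eta\asymp\omega^{-\alpha}$. At one fixed large $\omega$, Theorem B gives $\mathcal V/\omega\gtrsim\varepsilon$ for small $\varepsilon$. At $\omega=\varepsilon^{-2/(2+\alpha)}$ we have $h\to0$ and $\mu\asymp1$, so Theorem B gives
$$\mathcal V/\omega\gtrsim\omega^{\alpha-2}=\varepsilon^{(4-2\alpha)/(2+\alpha)}.$$
The larger of these two lower bounds is $\varepsilon^\beta$. ∎

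### The quadratic bound for general matrices

The estimate in [5] applies to every periodic matrix $M$ with $\operatorname{Re}M\ge I$, with constant $O(\|M\|^2)$. In that class the square is necessary, so our improvements must use the viscoelastic structure.

To see this, change basis so that the differential operator is $\operatorname{diag}(1,-1)\partial_x$. Take
$$M(y)=I+iN\begin{pmatrix}0&e^{2\pi iy}\\e^{-2\pi iy}&0\end{pmatrix},\qquad\operatorname{Re}M=\langle M\rangle=I .$$
In the fibre $\tau=0$, the span of $(1,0)$ and $(0,e^{-2\pi iy})$ is invariant. The first diagonal entry of the resolvent on this span is
$$\Big(1+\frac{N^2}{1-2\pi i/\varepsilon}\Big)^{-1}.$$
For $\varepsilon=2\pi/N^2$ it tends to $(1+i)^{-1}$ as $N\to\infty$, while the homogenised entry equals $1$. The best constant is therefore $\gtrsim N^2$.
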